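# Optimal interior estimates for the inhomogeneous parabolic $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ we prove optimal intrinsic $C^{1+\alpha}$ estimates for bounded weak solutions of $u_t-\Delta_pu=f\in L^{q,r}$. They hold at every point, and the only implicit quantity in the exponent belongs to the elliptic theory. We also treat both ends of the integrability range. In particular, the parabolic analogue of the $C^{p'}$ conjecture for bounded sources is false in every dimension. The main tool is a sharp estimate in the time variable.

**MSC 2020:** 35B65, 35K92, 35K65, 35K67.

## 1. Introduction

This paper concerns the optimal interior regularity of bounded weak solutions of

$$u_t-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f\quad\text{in }Q_1=B_1\times(-1,0]\subset\mathbb R^{n+1}.\tag{1.1}$$

Every $1<p<\infty$ is allowed. The source lies in $L^{q,r}=L^r(-1,0;L^q(B_1))$, with $q,r\in(1,\infty]$, and the only compatibility condition is

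$$\kappa:=1-\frac nq-\frac2r\ge0.\tag{C}$$

Scaling singles out the exponent

$$\hat\alpha:=\frac\kappa d,\qquad d:=(p-1)\Big(1-\frac1r\Big)+\frac1r.\tag{1.2}$$

Note that $\hat\alpha<\frac1{p-1}$ if $\kappa<1$. Also, $\hat\alpha\le\kappa$ if $p\ge2$, and $\hat\alpha\ge\kappa$ if $p\le2$.

For $\kappa<0$ and $p>2$, the sharp Hölder exponent of $u$ was found by Teixeira and Urbano [18]. For $\kappa>0$, Amaral, da Silva, Ricarte and Teymurazyan [1] proved a pointwise $C^{1+\alpha}$ estimate with $\alpha=\min\{\hat\alpha,\alpha_H^-\}$. Here $\alpha_H$ is the unspecified optimal exponent of $p$-caloric functions, that is, of solutions with $f=0$. They assume $p>\frac{2n}{n+2}$ and a condition equivalent to $\hat\alpha\le1$. For $p<2$ their estimate is confined to the critical zone $\{|\nabla u|\le\rho^\alpha\}$, and for $p>2$ it holds on shortened cylinders. They list the case $\kappa=0$ as open.

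Later, Lee, Lian, Yun and Zhang [12] used Bernstein's method to show that $u_t$ is locally bounded when $p>2$ and $f=0$. In that range this reduces $\alpha_H$ to an elliptic exponent. Bounds for $u_t$ are also known for the normalized equation [13] and for a singular boundary value problem with time-independent data [8]. We know of no interior bound for (1.1) with $p<2$.

Let $\alpha_*=\alpha_*(n,p)\in(0,\infty]$ be the supremum of those $\alpha$ for which there is a constant $C$ such that

$$|w(x)|\le C|x|^{1+\alpha}\sup_{B_1}|w|\tag{1.3}$$

for all $p$-harmonic $w$ in $B_1$ with $w(0)=0$ and $\nabla w(0)=0$. For $p<2$, the work of Iwaniec and Manfredi [9] and its quantitative form [15] give

$$\alpha_*(2,p)=\frac16\left(\frac p{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\right)\in\Big(1,\frac1{p-1}\Big).$$

For $p>2$, the elliptic $C^{p'}$ conjecture asserts that

$$[\nabla w]_{C^{1/(p-1)}(B_{1/2})}\le C\Big(\|w\|_{L^\infty(B_1)}+\|\Delta_pw\|_{L^\infty(B_1)}^{1/(p-1)}\Big).\tag{E}$$

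This implies $\alpha_*\ge\frac1{p-1}$. It is known in the plane [2], and in every dimension for $p$ close to $2$ [11] and for $p$ large [14].

Our main result, Theorem 3.1, says that for $0<\kappa<1$ the optimal exponent is

$$\alpha=\min\{\hat\alpha,\alpha_*^-\},$$

meaning that every $\alpha\le\hat\alpha$ with $\alpha<\alpha_*$ is admissible. It holds for all $p>1$, at all points, on the full intrinsic cylinders, and without the restriction $\hat\alpha\le1$. For $p>2$ the value of the exponent can also be obtained by combining [1] and [12]. In that range, the new points of Theorem 3.1 are the geometry and the precise decay outside the critical zone.

The table summarizes our results. Primes denote Hölder conjugates.

| Source | Regularity | Range |
|---|---|---|
| $\kappa=0$ | $u$ has modulus $\rho\,(\log\frac1\rho)^{1/(p-2+r')}$ in $x$ | $p>1$ |
| $0<\kappa<1$ | $C^{1+\alpha}$ in the critical zone, and $\nabla u\in C_x^{\min\{\alpha,\kappa\}}$ | $p>1$ |
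| $f\in L^\infty$ | $u$ has modulus $h\log\frac1h$ in $t$ | $p>1$ |
| $f\in L^\infty$, Dini in $t$ | $u_t\in L^\infty_{\rm loc}$ | $p>1$ |
| $f\in L^\infty$ | $\nabla u$ has modulus $(\rho\log\frac1\rho)^{1/(p-1)}$ in $x$ | $p>2$ and (E) |

One would like to take $\alpha=\hat\alpha$ for all $p>2$ and $0<\kappa\le1$. At $\kappa=1$ this is false in every dimension: both logarithmic moduli for bounded sources are attained. Its validity for all $0<\kappa<1$ is equivalent to the elliptic inequality $\alpha_*\ge\frac1{p-1}$, which we do not settle beyond the known cases. We also leave open the endpoint $\alpha=\alpha_*$ and the optimality of the first row when $(q,r)=(n,\infty)$.

The main new argument is the estimate in time. It is a De Giorgi-type iteration on the functions $(u(x,t)-u(x,t-h)-kh)_+$, carried out for all small lags $h$ at once. It does not distinguish between singular and degenerate equations. The passage to spatial estimates follows the geometric tangential method of [1, 2, 17, 18]. An intrinsic iteration that is linear in the source is an idea familiar from the potential estimates of Kuusi and Mingione [10]. For a related borderline result with $p\ge2$ and data in divergence form, see [16].

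Section 2 collects the tools. Section 3 proves the main theorem and the estimate in time. Section 4 treats $\kappa=0$ and $\kappa=1$, and Section 5 contains the examples.

## 2. Preliminaries

Write $a(\xi)=|\xi|^{p-2}\xi$. A *weak solution* is a function $u\in C_{\rm loc}((-1,0];L^2_{\rm loc})\cap L^p_{\rm loc}((-1,0];W^{1,p}_{\rm loc})$ that satisfies (1.1) in distributions. Test functions depending on $u$ are justified by Steklov averages.

Throughout, $K$ is a compact subset of $Q_1$, and affine functions depend on $x$ only. A constant is *universal* if it depends only on $n,p,q,r,\alpha,K$ and on bounds for $\|u\|_\infty$ and $\|f\|_{q,r}$. We write $\approx$ for comparability up to such constants.

For $X_0=(x_0,t_0)$ put $Q_\rho^\lambda(X_0)=B_\rho(x_0)\times(t_0-\lambda^{2-p}\rho^2,t_0]$ and $Q_\rho=Q^1_\rho$. The centre is the origin unless indicated. If $Q^\lambda_\rho(X_0)\subset Q_1$, then

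$$u_{\rho,\lambda}(x,t)=\frac{u(x_0+\rho x,\,t_0+\lambda^{2-p}\rho^2t)-u(X_0)}{\lambda\rho}$$

solves (1.1) in $Q_1$, with a source $f_{\rho,\lambda}$ satisfying

$$\|f_{\rho,\lambda}\|_{q,r}\le\rho^\kappa\lambda^{-d}\|f\|_{q,r}.\tag{2.1}$$

Moreover, $(u_{\rho,\lambda})_{s,\mu}=u_{s\rho,\mu\lambda}$.

Besides linear parabolic theory, we use three known facts, valid for all $p>1$.

* **(F1)** Bounded weak solutions are Hölder continuous on $K$, with universal exponent and norm [6, Chapters III and IV]. The hypothesis $\frac1r+\frac n{pq}<1$ required there follows from (C).
* **(F2)** If $f=0$, then $\nabla u$ is also Hölder continuous on $K$, with universal exponent and norm [7], [4, Theorem 1.1]. Bounded functions $w(x)$ with bounded $\Delta_pw$ satisfy interior $C^{1,\gamma}$ estimates [19].
* **(F3)** The Cauchy–Dirichlet problem for $p$-caloric functions in $Q_\rho$, with continuous data, has a solution continuous up to the boundary. The comparison principle holds. See [3].

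**Lemma 2.1.** *Let $u$ be a bounded weak solution, and let $v$ be $p$-caloric in $Q=Q_{3/4}$ with $v=u$ on the parabolic boundary. Then, for every affine $\ell$,*

$$\|u-v\|_{L^1(Q)}\le\|f\|_{L^1(Q)},\qquad\sup_Q|v-\ell|\le\sup_Q|u-\ell|.$$

*Proof.* Test the difference of the equations with $\pm\min\{1,(\pm(u-v)-\varepsilon)_+/\varepsilon\}$. Drop the diffusion term by monotonicity and let $\varepsilon\to0$. Adding the two inequalities gives $\int|u-v|(x,t)\,dx\le\|f\|_{L^1(Q)}$ for each $t$. The second claim is the comparison principle. ∎

We call $v$ the *replacement* of $u$.

Let $D(\xi,\zeta)=(a(\xi)-a(\zeta))\cdot(\xi-\zeta)$ and $V(\xi)=|\xi|^{(p-2)/2}\xi$. It is standard that

$$D(\xi,\zeta)\approx(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\approx|V(\xi)-V(\zeta)|^2.\tag{2.2}$$

**Lemma 2.2.** *For $\xi_1,\dots,\xi_4\in\mathbb R^n$ and $D_{ij}=D(\xi_i,\xi_j)$,*

$$|a(\xi_3)-a(\xi_1)|\,|\xi_4-\xi_2|\le C\big(D_{13}+D_{24}+\min\{D_{12},D_{23}\}\big).$$

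*Proof.* Let $R=\max|\xi_i|$, and let $s=|\xi_i-\xi_j|$ be the diameter of the four points. We may assume $s>0$. Then $R/2\le|\xi_i|+|\xi_j|\le2R$, so $D_{ij}\approx R^{p-2}s^2$.

We also have $|a(\xi_3)-a(\xi_1)|\le CR^{p-2}s$. This is trivial if $s\ge R/2$. Otherwise the segment $[\xi_1,\xi_3]$ lies in $\{R/2\le|\xi|\le R\}$, and the mean value theorem applies.

So the left side is at most $CD_{ij}$. The pairs $13$ and $24$, together with either $12$ or $23$, connect all four points. The triangle inequality for $V$ and (2.2) finish the proof. ∎

## 3. Sharp regularity estimates

We now state the main theorem.

**Theorem 3.1.** *Let $1<p<\infty$ and $0<\kappa<1$. Let $0<\alpha\le\hat\alpha$ with $\alpha<\alpha_*$, and let $u$ be a bounded weak solution of (1.1). Then $u$ is differentiable in $x$, and there are universal $M,\rho_0>0$ with the following property. For every $X_0\in K$ and $0<\rho\le\rho_0$ we have $|\nabla u(X_0)|\le M$ and, with $\lambda=\rho^\alpha+|\nabla u(X_0)|$,*

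$$\sup_{Q_\rho^\lambda(X_0)}\big|u-u(X_0)-\nabla u(X_0)\cdot(x-x_0)\big|\le M\rho^{1+\kappa}\lambda^{1-\kappa/\alpha}.\tag{3.1}$$

*In particular, the left side is at most $C\rho^{1+\alpha}$ if $|\nabla u(X_0)|\le\rho^\alpha$, and at most $C\rho^{1+\min\{\alpha,\kappa\}}$ at every point.*

The proof rests on the next result. For $f\in L^\infty$, let

$$\omega(h)=\sup_{0<s\le h}\|f(x,t)-f(x,t-s)\|_{L^\infty(B_1\times(s-1,0])},\qquad\Omega(h)=1+\int_h^1\frac{\omega(s)}s\,ds.$$

Thus $\Omega(h)\le1+2\|f\|_\infty\log\frac1h$.

**Theorem 3.2.** *Let $1<p<\infty$ and $f\in L^\infty$, and let $u$ be a bounded weak solution of (1.1). There is a universal $M$ such that*

$$|u(x,t)-u(x,t-h)|\le Mh\,\Omega(h)\tag{3.2}$$

*whenever $h>0$ and both points lie in $K$. In particular, $u_t$ and $\Delta_pu$ are locally bounded if $\int_0^1\omega(s)\,ds/s<\infty$.*

### 3.1. Sharp estimates in time

Put $P_R=B_R\times(-R,0]$ and $\sigma=a(\nabla u)$. In this subsection we assume that, for some $\gamma\in(0,1)$,

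$$\|u\|_{C^\gamma(P_{7/8})}+\|\sigma\|_{C^\gamma(P_{7/8})}\le L\tag{3.3}$$

in the Euclidean metric of $\mathbb R^{n+1}$. Constants depend on $n,p,\gamma,L$.

For $f=0$, (3.3) follows from (F1) and (F2). For bounded $f$ it will follow from Corollary 3.1, whose proof uses Theorem 3.2 only with $f=0$.

Write $\delta_hg(x,t)=g(x,t)-g(x,t-h)$. Given $k\ge0$, set

$$\psi_h=(\delta_hu-kh)_+,\qquad\chi_h=\mathbf 1_{\{\psi_h>0\}},\qquad D_h=\chi_h\,\delta_h\sigma\cdot\delta_h\nabla u\ge0.$$

**Lemma 3.1.** *Let $0<H\le\varsigma\le\frac1{16}$ and $\frac12+2\varsigma\le R\le\frac34$. Put*

$$Y(k,R)=\sup_{0<h\le H}\iint_{P_R}(\delta_hu-kh)_+,\qquad\Theta=\omega(H)+\frac{H^\gamma}\varsigma.$$

*If $\delta_hu\le kh$ in $P_R$ for all $h\in(H,2H]$, then*

$$Y(k+C_1\Theta,\,R-2\varsigma)\le\tfrac12Y(k,R),\qquad C_1=C_1(n,p,L).$$

*Proof.* Let $Y=Y(k,R)$ and $0<h\le H$. We have

$$\partial_t\delta_hu=\operatorname{div}\delta_h\sigma+\delta_hf,\qquad\psi_h+|\delta_h\sigma|\le CH^\gamma,\qquad|\delta_hf|\le\omega(H).\tag{3.4}$$

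*Step 1: energy.* Take a cutoff $0\le\zeta\le1$ that equals $1$ on $P_{R-\varsigma}$, vanishes near the parabolic boundary of $P_R$, and satisfies $|\nabla\zeta|+|\zeta_t|\le C/\varsigma$. Testing (3.4) with $\zeta\psi_h$ gives, for every $h\le H$,

$$\iint_{P_{R-\varsigma}}D_h\le\iint_{P_R}\psi_h\big(\psi_h|\zeta_t|+|\delta_h\sigma||\nabla\zeta|+|\delta_hf|\big)\le C\Theta Y.\tag{3.5}$$

*Step 2: comparing two times.* Take $0\le\eta(x)\le1$, supported in $B_{R-\varsigma}$ and equal to $1$ on $B_{R-2\varsigma}$, with $|\nabla\eta|\le C/\varsigma$. Fix $t\in T:=(-R+2\varsigma,0]$ and let $\phi(x)=\eta(x)\psi_h(x,t)$. This is a nonnegative Lipschitz function of $x$ alone.

Test (3.4) on $(t-h,t)$ with $\phi\min\{1,\psi_h/\varepsilon\}$. Drop the nonnegative term containing $D_h$ and let $\varepsilon\to0$. Omitting $x$ from the notation, we get

$$\int\phi\,[\psi_h(t)-\psi_h(t-h)]\le\int_0^h\!\!\int\chi_h(t-s)|\delta_h\sigma(t-s)||\nabla\phi|\,dx\,ds+h\,\omega(H)\int\phi.$$

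Since $|\nabla\phi|\le\eta\chi_h(t)|\delta_h\nabla u(t)|+|\nabla\eta|\psi_h(t)$, it follows that

$$\int\eta\,\psi_h(t)[\psi_h(t)-\psi_h(t-h)]\le\int_0^h\!\!\int\eta\,G\,dx\,ds+Ch\Theta\int_{B_R}\psi_h(t),\tag{3.6}$$

where $G=\chi_h(t-s)\chi_h(t)\,|\delta_h\sigma(t-s)|\,|\delta_h\nabla u(t)|$.

*Step 3: the cross term.* Where $G\ne0$,

$$kh<\delta_hu(t-s)=\delta_{h-s}u(t-s)+\delta_su(t-h).$$

Hence $\chi_{h-s}(t-s)=1$ or $\chi_s(t-h)=1$. Apply Lemma 2.2 to the gradients at the times $t-s-h$, $t-h$, $t-s$, $t$, in this order. It gives

$$G\le C\big[D_h(t)+D_h(t-s)+D_{h-s}(t-s)+D_s(t-h)\big].$$

All lags and time shifts here are at most $H\le\varsigma$. By (3.5), $\int_T\int\eta G\,dx\,dt\le C\Theta Y$ for each $s\in(0,h)$.

*Step 4: doubling the lag.* If $\psi_h(t)$ and $\psi_h(t-h)$ are both positive, their sum is $\psi_{2h}(t)$. So in all cases $\psi_h(t)\psi_h(t-h)\le\frac14\psi_{2h}(t)^2$. Let $I(h)=\int_T\int\eta\psi_h^2$. Integrating (3.6) over $T$, we obtain

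$$I(h)\le\tfrac14I(2h)+Ch\Theta Y\qquad(0<h\le H).$$

By hypothesis $I=0$ on $(H,2H]$. Iteration gives $I(h)\le Ch\Theta Y\sum_{j\ge0}2^{-j}$.

Finally, $(\psi_h-lh)_+\le\psi_h^2/(4lh)$ for $l>0$. Therefore $Y(k+l,R-2\varsigma)\le C\Theta Y/l$, and we take $l=2C\Theta$. ∎

*Proof of Theorem 3.2 under (3.3).* The rescaling $u\mapsto u_{\rho,1}$ does not increase $\omega$. It is therefore enough to treat $(x,t)\in P_{1/2}$ and $h\le\frac18$. Let

$$S(H,R)=\sup\{|\delta_hu(X)|/h:\ X\in P_R,\ H\le h\le\tfrac18\}.$$

For small $H$ put

$$\varsigma=H^{\gamma/2},\qquad m=1+\frac{n+1}\gamma,\qquad N=\lceil3m\log_2(1/H)\rceil.$$

Suppose $R\le\frac34$ and $R':=R-2N\varsigma\ge\frac12$. Apply Lemma 3.1 $N$ times, starting from $k=S(H,R)$. Its hypothesis persists as $k$ increases and $R$ decreases. With $k'=S(H,R)+C_1N\Theta$, we get

$$\iint_{P_{R'}}(\delta_hu-k'h)_+\le C2^{-N}\le CH^{3m}\qquad(0<h\le H).$$

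The integrand has $C^\gamma$ norm at most $2L$. If it takes the value $z$ at a point of $P_{R'}$, its integral is thus at least $cz^m$. Hence $\delta_hu\le k'h+CH^3$ in $P_{R'}$. Using this for $H^2\le h\le H$, and also for $-u$, gives

$$S(H^2,R')\le S(H,R)+C\big(\omega(H)+H^{\gamma/2}\big)\log\tfrac1H.\tag{3.7}$$

Let $H_j=H_0^{2^j}$, and fix $H_0$ so small that the corresponding losses $2N_j\varsigma_j$ sum to at most $\frac14$. Since $\omega$ is nondecreasing,

$$\omega(H_j)\log\frac1{H_j}\le2\int_{H_j}^{H_{j-1}}\frac{\omega(s)}s\,ds,\qquad H_{-1}:=1.$$

Start from $S(H_0,\frac34)\le2L/H_0$. For $H_{J+1}\le h\le H_J$, sum (3.7) over $0\le j\le J$. This gives $|\delta_hu|\le Ch\,\Omega(h)$ in $P_{1/2}$. The case $h\ge H_0$ is trivial. ∎

### 3.2. Sharp estimates in the critical zone

The estimate in time lets us treat each time slice as an elliptic problem. The compactness step in the next proof is that of Teixeira [17].

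**Lemma 3.2.** *Let $0<\beta<\min\{\alpha_*,\frac1{p-1}\}$. Let $v$ be $p$-caloric in $Q_{3/4}$, with $|v|\le1$, $v(0,0)=0$ and $\nabla v(0,0)=0$. Then*

$$|v(x,t)|\le C(n,p,\beta)\big(|x|^{1+\beta}+|t|\big)\quad\text{in }Q_{1/2}.$$

*Proof.* By Theorem 3.2 with $f=0$, we have $|v_t|\le C$ in $Q_{1/2}$. Since $\nabla v$ is continuous, $|\Delta_pv(\cdot,0)|\le C$ in $B_{1/2}$. It remains to estimate $v(\cdot,0)$.

Let $\mathcal W_\varepsilon$ be the class of functions $w$ in $B_1$ with $|w|\le1$, $|\Delta_pw|\le\varepsilon$, $w(0)=0$ and $\nabla w(0)=0$. Since $\beta<\alpha_*$, there is $\tau<\frac12$ such that $\sup_{B_\tau}|w|\le\frac12\tau^{1+\beta}$ on $\mathcal W_0$. By the $C^1$ compactness in (F2), there is $\varepsilon>0$ such that $\sup_{B_\tau}|w|\le\tau^{1+\beta}$ on $\mathcal W_\varepsilon$.

The map $w\mapsto\tau^{-1-\beta}w(\tau\,\cdot)$ multiplies the $p$-Laplacian by $\tau^{1-\beta(p-1)}\le1$, so it preserves $\mathcal W_\varepsilon$. Iterating, $|w(x)|\le(|x|/\tau)^{1+\beta}$ on $\mathcal W_\varepsilon$. A fixed multiple of $v(x/2,0)$ belongs to this class. ∎

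Call a solution in $Q_1$ *$\varepsilon$-flat* if $u(0,0)=0$, $\|f\|_{q,r}\le\varepsilon$, and $|u-e\cdot x|\le\varepsilon$ in $Q_1$ for some unit vector $e$.

**Lemma 3.3.** *Let $0\le\alpha<\min\{\alpha_*,\frac1{p-1}\}$ and $\varepsilon>0$. There are $\tau,\varepsilon_0\in(0,\frac14)$ with the following property. If $u$ is a solution with $u(0,0)=0$, $|u|\le1$ and $\|f\|_{q,r}\le\varepsilon_0$, then at least one of these alternatives holds:*

1. *$|u_{\tau,\tau^\alpha}|\le1$ in $Q_1$;*
2. *$u_{s,\mu}$ is $\varepsilon$-flat for some $s,\mu\in[\varepsilon_0,1/\varepsilon_0]$ with $Q_s^\mu\subset Q_1$.*

*Proof.* Fix $\beta>\alpha$ as in Lemma 3.2. For $\tau$ small, every $v$ in that lemma satisfies

$$|v_{\tau,\tau^\alpha}|\le C\big(\tau^{\beta-\alpha}+\tau^{1-\alpha(p-1)}\big)\le\tfrac12\quad\text{in }Q_1.$$

Fix such a $\tau$, and suppose that $u_j$ violates the statement with $\varepsilon_0=1/j$. By (F1), a subsequence converges uniformly in $Q_{3/4}$ to some $v$. By Lemma 2.1 the replacements converge to $v$ in $L^1$, and by (F2) their gradients converge locally uniformly. So $v$ is $p$-caloric.

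If $\nabla v(0,0)=0$, the first alternative holds for large $j$. Otherwise write $\nabla v(0,0)=\mu e$ with $|e|=1$. By (F2) and the bound on $v_t$, we have $v_{s,\mu}\to e\cdot x$ uniformly in $Q_1$ as $s\to0$. Fix $s$ small. Then the second alternative holds for large $j$. Both cases give a contradiction. ∎

### 3.3. Sharp estimates outside of the critical zone

Here $0\le\kappa<1$. We measure flatness in $L^1$, because the error in Lemma 2.1 is linear in $f$ for every $p$.

**Lemma 3.4.** *There are universal $\nu\in(0,\frac14)$, $\varepsilon_1$ and $C$ with the following property. Let $\ell$ be affine, with $\frac12\le|\nabla\ell|\le2$ and $|u-\ell|\le1$ in $Q_1$. Put $E=\|u-\ell\|_{L^1(Q_1)}$ and $F=\|f\|_{L^1(Q_1)}$. If $E\le\varepsilon_1$ and $\|f\|_{q,r}\le\varepsilon_1$, then some affine $\ell'$ satisfies*

$$\sup_{B_1}|\ell'-\ell|\le C(E+F),\qquad\sup_{Q_\nu}|u-\ell'|\le\nu,$$

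$$\nu^{-n-3}\|u-\ell'\|_{L^1(Q_\nu)}\le\tfrac12\nu^\kappa E+CF.$$

*Proof.* We may assume $\ell(0)=0$, so that $|u|\le3$. By (F1) and interpolation, $\sup_{Q_{3/4}}|u-\ell|\to0$ uniformly as $\varepsilon_1\to0$. By Lemma 2.1, the same holds for the replacement $v$. By (F2) and interpolation, $|\nabla v-\nabla\ell|\le\frac14$ in $Q_{1/2}$ once $\varepsilon_1$ is small.

The equation for $v$ is then uniformly parabolic in $Q_{1/2}$, and Schauder theory bounds all derivatives of $v$ in $Q_{3/8}$. There $z=v-\ell$ solves

$$z_t=\operatorname{div}(A\nabla z),\qquad A=\int_0^1Da(\nabla\ell+s\nabla z)\,ds,$$

with smooth, uniformly elliptic coefficients. Hence

$$\|z\|_{C^2(Q_{1/4})}\le C\|z\|_{L^1(Q_{1/2})}\le C(E+F).$$

Let $\ell'=v(0,0)+\nabla v(0,0)\cdot x$. The first claim follows, and so does

$$\nu^{-n-3}\|u-\ell'\|_{L^1(Q_\nu)}\le C\nu(E+F)+\nu^{-n-3}F.$$

Choose $\nu$ with $C\nu\le\frac12\nu^\kappa$. Then decrease $\varepsilon_1$ so that $|u-\ell|+|\ell-\ell'|\le\nu$ in $Q_{3/4}$. ∎

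**Lemma 3.5.** *Let $u$ be $\varepsilon$-flat, and put $F_j=\nu^{-j(n+1)}\|f\|_{L^1(Q_{\nu^j})}$.*

*(a) There is a universal $\varepsilon_2>0$ such that $\varepsilon+\sum_{j<J}F_j\le\varepsilon_2$ implies $|u|\le4\nu^j$ in $Q_{\nu^j}$ for all $j\le J$.*

*(b) If $\kappa>0$ and $\varepsilon$ is universally small, then $\nabla u(0,0)$ exists, $\frac12\le|\nabla u(0,0)|\le2$, and*

$$|u(x,t)-\nabla u(0,0)\cdot x|\le C\max\{|x|,|t|^{1/2}\}^{1+\kappa}\quad\text{in }Q_{1/2}.$$

*Proof.* Start from $\ell_0=e\cdot x$ and apply Lemma 3.4 successively to $u_{\nu^j,1}$. By (2.1), the sources have norm at most $\varepsilon$. Put $E_j=\nu^{-j(n+3)}\|u-\ell_j\|_{L^1(Q_{\nu^j})}$. As long as the lemma applies, we get affine functions with $|u-\ell_j|\le\nu^j$ in $Q_{\nu^j}$ and

$$E_{j+1}\le\tfrac12\nu^\kappa E_j+CF_j,\qquad\sup_{B_{\nu^j}}|\ell_{j+1}-\ell_j|\le C\nu^j(E_j+F_j).\tag{3.8}$$

Summing gives $\sum_{i\le j}E_i+|\nabla\ell_j-e|\le C(\varepsilon+\sum_{i<j}F_i)$. For small $\varepsilon_2$, the hypotheses of Lemma 3.4 therefore persist up to step $J$. Since $u(0,0)=0$ and $|\nabla\ell_j|\le2$, part (a) follows.

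If $\kappa>0$, then $F_j\le C\varepsilon\nu^{j\kappa}$. For small $\varepsilon$ the process never stops, and (3.8) gives $E_j\le C\nu^{j\kappa}$. So $\ell_j$ converges to an affine $\ell$ with $\frac12\le|\nabla\ell|\le2$ and $\|u-\ell\|_{L^1(Q_\rho)}\le C\rho^{n+3+\kappa}$ for $\rho\le1$.

For $X=(x,t)\in Q_{1/2}$, the function $u_{1/2,1}$ centred at $X$ is $4\varepsilon$-flat. So there is an affine $\ell_X$ with the same bound on $Q_\rho(X)$ for $\rho\le\frac12$. By continuity, $\ell_X(x)=u(X)$. Take $\rho=\max\{|x|,|t|^{1/2}\}$, so that $Q_\rho(X)\subset Q_{2\rho}$. Then $\|\ell_X-\ell\|_{L^1(Q_\rho(X))}\le C\rho^{n+3+\kappa}$. Since $\ell_X-\ell$ is affine, $|u(X)-\ell(x)|\le C\rho^{1+\kappa}$. ∎

*Proof of Theorem 3.1.* Take $\varepsilon$ from Lemma 3.5(b), and then $\tau,\varepsilon_0$ from Lemma 3.3. This is allowed because $\alpha\le\hat\alpha<\frac1{p-1}$. Put $\theta=2+(2-p)\alpha>1$ and $A=2\|u\|_\infty+1$.

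For a small universal $\rho_1$, the function $U=u_{\rho_1,A/\rho_1}$ centred at $X_0$ is defined in $Q_1$. It satisfies $|U|\le1$, and by (2.1) its source has norm at most $\varepsilon_0$. Since $\alpha d\le\kappa$, so do the sources of all $U^j=U_{\tau^j,\tau^{j\alpha}}$.

Let $J$ be the first index for which $U^J$ fails the first alternative of Lemma 3.3, and set $R=\tau^J$. If there is no such index, set $R=0$. Since $|U^j|\le1$ for $j\le J$,

$$|U(x,t)|\le C\max\{R,|x|,|t|^{1/\theta}\}^{1+\alpha}\quad\text{in }Q_1.\tag{3.9}$$

If $R=0$, this gives $\nabla U(0,0)=0$. If $R>0$, then $U_{sR,\mu R^\alpha}$ is $\varepsilon$-flat for some $s,\mu\approx1$. Lemma 3.5(b) then gives $|\nabla U(0,0)|\approx R^\alpha$ and

$$|U-\nabla U(0,0)\cdot x|\le CR^{\alpha-\kappa}\varrho^{1+\kappa}\quad\text{if }\varrho:=\max\{|x|,(R^{\alpha(p-2)}|t|)^{1/2}\}\le cR.\tag{3.10}$$

Since $\rho_1$ and $A$ are universal, these statements hold, with other constants, for $u(X_0+\cdot)-u(X_0)$ in a cylinder of universal size. In particular $|\nabla u(X_0)|\le C$. For $\rho\le\rho_0$ this cylinder contains $Q^\lambda_\rho$, whose height is at most $C\rho^{\min\{2,\theta\}}$. Let $c_1$ be a small universal constant.

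**Case 1: $\rho<c_1R$.** Then $\lambda\approx R^\alpha$, and $\varrho\le C\rho\le cR$ in $Q_\rho^\lambda$. So (3.10) gives (3.1).

**Case 2: $\rho\ge c_1R$.** Then $\lambda\approx\rho^\alpha$, and $|t|\le C\rho^\theta$ in $Q_\rho^\lambda$. By (3.9), the left side of (3.1) is at most $C\rho^{1+\alpha}\approx\rho^{1+\kappa}\lambda^{1-\kappa/\alpha}$.

The last assertion of the theorem follows from $\rho^\alpha\le\lambda\le C$. ∎

**Corollary 3.1.** *Under the hypotheses of Theorem 3.1, $\nabla u$ is locally Hölder continuous in $(x,t)$, with exponent $\beta=\min\{\alpha,\kappa\}$ in $x$ and universal norm. One may take $\beta=\min\{\hat\alpha,\kappa\}$ if $n=2$ and $1<p<\infty$, or if $p>2$ and (E) holds.*

*Proof.* The cylinder in (3.1) has height at least $c\rho^{\max\{2,\theta\}}$. Let $X=(x,t)$ satisfy $|x-x_0|\le\rho/2$ and $0\le t_0-t<c\rho^{\max\{2,\theta\}}$. The affine approximations at $X$ and $X_0$ differ by at most $C\rho^{1+\beta}$ on $B_{\rho/2}(x)$. Hence $|\nabla u(X)-\nabla u(X_0)|\le C\rho^\beta$.

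For the last claim, take $\alpha=\min\{\hat\alpha,\kappa\}$ and use the bounds for $\alpha_*$ from Section 1, together with $\alpha_*(2,2)=1$. ∎

A bounded source lies in every $L^{q,r}$. So (F1) and Corollary 3.1 give (3.3), and the proof of Theorem 3.2 is complete.

## 4. The borderline cases

**Theorem 4.1.** *Let $1<p<\infty$, $\kappa=0$ and $b=\frac1{p-2+r'}$. If $u$ is a bounded weak solution of (1.1), then*

$$|u(x,t)-u(y,t)|\le M\rho\,\big(\log\tfrac1\rho\big)^b$$

*for $(x,t),(y,t)\in K$ with $\rho=|x-y|\le\frac12$. The constant $M$ is universal.*

*Proof.* Note that $bd=1/r'$. Use Lemma 3.3 with $\alpha=0$ and $\varepsilon=\varepsilon_2/2$. Fix $X_0\in K$ and let $\Lambda=N(\log\frac1\rho)^b$, with $N$ large and universal. It suffices to show that, for universally small $\rho$,

$$|u-u(X_0)|\le C\Lambda\rho\quad\text{in }Q^\Lambda_\rho(X_0).\tag{4.1}$$

Let $\rho_1=(2\|u\|_\infty+1)/\Lambda$. For small $\rho$ we have $\rho<\rho_1<1$, $Q_{\rho_1}^\Lambda(X_0)\subset Q_1$ and $|u_{\rho_1,\Lambda}|\le1$. All the functions $u_{\tau^j\rho_1,\Lambda}$ have sources of norm at most $C\Lambda^{-d}\le\varepsilon_0$.

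If the first alternative holds whenever $\tau^j\rho_1\ge\rho$, then (4.1) follows. Otherwise there is $R\in[\rho,1]$ such that $|u_{R,\Lambda}|\le1$ and $W=u_{sR,\mu\Lambda}$ is $\varepsilon$-flat, with $s,\mu\approx1$. The source $g$ of $W$ satisfies $\|g\|_{q,r}\le C\Lambda^{-d}$.

Let $J=\lceil\log\rho/\log\nu\rceil$, and form the numbers $F_j$ from $g$. Since $1+\frac nq=\frac2{r'}$,

$$F_j\le C\nu^{-2j/r'}\int_{-\nu^{2j}}^0\|g(t)\|_{L^q}\,dt.$$

Summing and using Hölder's inequality,

$$\sum_{j<J}F_j\le C\int_{-1}^0\frac{\|g(t)\|_{L^q}\,dt}{\max\{|t|,\nu^{2J}\}^{1/r'}}\le CJ^{1/r'}\Lambda^{-d}\le CN^{-d}.$$

Choose $N$ so that this is at most $\varepsilon_2/2$. By Lemma 3.5(a), $|W|\le C\varrho$ in $Q_\varrho$ for $\rho\le\varrho\le1$.

In the variables of $W$, the cylinder $Q^\Lambda_\rho(X_0)$ lies in $Q_\varrho$ with $\varrho=C\rho/R\ge\rho$. If $\varrho\le1$, this gives (4.1). If $\varrho>1$, then $R\le C\rho$, and (4.1) follows from $|u_{R,\Lambda}|\le1$. ∎

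At the other end of the range, $u_t$ may be unbounded. We therefore approximate each time slice by a function with bounded $p$-Laplacian. The next lemma is a local version of Brezis' comparison between resolvents and semigroups [5].

**Lemma 4.1.** *Let $u$ be a bounded weak solution with $|f|\le F$. Let $B$ be a ball with $\overline B\times[t_0-h,t_0]\subset Q_1$. Put $u_0=u(\cdot,t_0)$, and suppose $|u-u_0|\le\varepsilon$ on this set. Then there is a function $w$ in $B$ with*

$$|w-u_0|\le2(\varepsilon+Fh),\qquad|\Delta_pw|\le2(\varepsilon/h+F).$$

*Proof.* Let $w$ minimize $\int_B\frac1p|\nabla w|^p+\frac1{2h}(w-u_0)^2$ with boundary values $u_0$. By truncation $w$ is bounded, and $\Delta_pw=(w-u_0)/h$. Since $u_0$ is Lipschitz, $w\in C(\overline B)$.

Suppose $m=\max(w-u_0)>2(\varepsilon+Fh)$. Let

$$G=\{w-u_0>m/2\}\Subset B,\qquad W=w+\Big(\frac m{2h}-F\Big)(t-t_0).$$

In $G\times(t_0-h,t_0]$ we have $W_t-\Delta_pW\le-F\le f$. On the parabolic boundary, $W-u\le\frac m2+\varepsilon+Fh<m$. By comparison the same bound holds at $t=t_0$, which contradicts the definition of $m$. The lower bound is symmetric. ∎

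**Theorem 4.2.** *Let $p>2$ and assume (E). This holds if $n=2$, if $p$ is close to $2$, or if $p$ is large. Let $u$ be a bounded weak solution of (1.1) with $f\in L^\infty$. Then*

$$|\nabla u(x,t)-\nabla u(y,t)|\le M\big(\rho\,\Omega(\rho)\big)^{\frac1{p-1}}\le M'\big(\rho\log\tfrac1\rho\big)^{\frac1{p-1}}$$

*for $(x,t),(y,t)\in K$ with $\rho=|x-y|\le\frac12$, with universal constants. In particular, $u(\cdot,t)\in C^{p'}_{\rm loc}$ if $f$ is Dini continuous in time.*

*Proof.* Fix $X_0\in K$, a ball $B$ of universal radius about $x_0$, and a small $\rho$. Since $\omega$ is nondecreasing, $\Omega(\rho^2)\le2\Omega(\rho)$. Theorem 3.2 and Lemma 4.1 with $h=\rho^2$ give $w$ such that

$$|w-u(\cdot,t_0)|\le C\rho^2\Omega(\rho)\le C\rho^{p'},\qquad|\Delta_pw|\le C\Omega(\rho).$$

Here we used $p'<2$. Let $\ell_\rho$ be the tangent function of $w$ at $x_0$, and put $\varphi(\rho)=(\rho\,\Omega(\rho))^{1/(p-1)}$. By (E),

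$$\sup_{B_\rho(x_0)}|u(\cdot,t_0)-\ell_\rho|\le C\rho\,\varphi(\rho).$$

Since $\Omega(2^{-j}\rho)\le\Omega(\rho)+Cj$, we have $\sum_j\varphi(2^{-j}\rho)\le C\varphi(\rho)$. Telescoping gives $|\nabla\ell_\rho-\nabla u(X_0)|\le C\varphi(\rho)$. Comparing the approximations at two nearby centres finishes the proof. ∎

## 5. Sharpness

Estimate (3.1) cannot hold with universal constants for $\alpha>\alpha_*$, since for stationary solutions it would give (1.3). The other exponents are covered by the following examples.

**Proposition 5.1.** *Let $n\ge1$ and $1<p<\infty$. In each case below there is a bounded weak solution in a small cylinder $Q_\rho$, with $f\in L^{q,r}$, that has the stated behaviour.*

*(a) For $0<\kappa<1$ and $\hat\alpha<\alpha<\frac1{p-1}$: $u(x,0)=|x|^{1+\alpha}$.*

*(b) For $0<\kappa<\beta<1$: $u(x,0)=x_1+|x|^{1+\beta}$.*

*(c) For $\kappa=0$, $r<\infty$ and $0<c<b$: $u(x,0)=x_1(\log\frac1{|x|})^c$.*

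*(d) For $q=r=\infty$: $u(0,t)=nt\log\frac1{|t|}$ and $|\nabla u(x,0)|\approx(|x|\log\frac1{|x|})^{1/(p-1)}$.*

*Proof.* Each function below is continuous up to $t=0$ and has $\nabla u\in L^p$. For $t<0$ it is $C^1$, and its flux is $C^1$ in $x$. So we only need to estimate $f=u_t-\Delta_pu$ near the origin.

(a) Let $\theta=2+(2-p)\alpha$ and $N>\max\{p',\theta\}$. Put $\varrho=(|x|^N+|t|^{N/\theta})^{1/N}$ and $u=\varrho^{1+\alpha}$. Then $|f|\le C\varrho^{\alpha(p-1)-1}$. This lies in $L^{q,r}$ because the inequality $1-\alpha(p-1)<\frac nq+\frac\theta r$ is equivalent to $\alpha d>\kappa$.

(b) Let $u=x_1+(|x|^2+|t|)^{(1+\beta)/2}$. Then $|\nabla u|\approx1$ and $|f|\le C(|x|^2+|t|)^{(\beta-1)/2}$. This lies in $L^{q,r}$ because $1-\beta<\frac nq+\frac2r$.

(c) Write $l(s)=\log\frac1s$. Let $R(t)^2=|t|\,l(|t|)^{c(p-2)}$, $\varrho^2=|x|^2+R(t)^2$ and $u=x_1l(\varrho)^c$. Then $|\nabla u|\approx l(\varrho)^c$ and

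$$|f|\le C\varrho^{-1}l(\varrho)^{c-1}\big(l(\varrho)^{c(p-2)}+l(R)^{c(p-2)}\big).$$

Since $q>n$, it follows that $\|f(t)\|_{L^q}\le CR^{-2/r}l(R)^{c(p-1)-1}$. Hence $\|f(t)\|^r_{L^q}\le C|t|^{-1}l(|t|)^{r(cd-1)}$, which is integrable because $cd<1/r'$.

(d) Let $m=\frac1{p-1}$ and $y=|x|^{p'}/p'$. For $u=U(y,t)$ with $U_y>0$ the flux is $U_y^{p-1}x$, so

$$\Delta_pu=nU_y^{p-1}+p'y\,\partial_y(U_y^{p-1}).$$

For small $(y,t)\ne(0,0)$ with $y\ge0\ge t$, define $L\ge2$ by

$$e^L(yL^{m-1}-t)=1.$$

The left side increases in $L$, so $L$ is well defined, and $L\to\infty$ at the origin. Set

$$U=ntL+yL^m.$$

Put $z=e^LyL^{m-1}=1+te^L\in[0,1]$, and

$$\Gamma=1+\frac{(m-1)z}L,\qquad g=\frac{mz-n(1-z)}\Gamma.$$

Differentiating the definition of $L$ gives $\Gamma\,dL=e^L(dt-L^{m-1}dy)$. Therefore

$$U_t=nL+g,\qquad U_y=L^m(1-g/L).$$

For large $L$, the function $U_y^{p-1}=L(1-g/L)^{p-1}$ equals $L+O(1)$ and has bounded derivatives with respect to $(L,z)$. Moreover, $yL_y=-z/\Gamma$ and $yz_y=(z-1)yL_y$ are bounded. Thus $u_t$ and $\Delta_pu$ both equal $nL+O(1)$, and $f$ is bounded.

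Finally, $L=\log\frac1{|t|}$ at $x=0$. At $t=0$ we have $L\approx\log\frac1{|x|}$ and $|\nabla u|=|x|^mU_y\approx(|x|L)^m$. ∎

Part (b) shows that, for $p<2$, the exponent $\hat\alpha>\kappa$ cannot be carried outside the critical zone. Part (d) shows that the logarithms in Theorems 3.2 and 4.2 are optimal. In particular, for $p>2$ a bounded source does not imply $u(\cdot,t)\in C^{p'}_{\rm loc}$ in any dimension.

## References

[1] M. D. Amaral, J. V. da Silva, G. C. Ricarte, R. Teymurazyan, *Sharp regularity estimates for quasilinear evolution equations*, Israel J. Math. 231 (2019).

[2] D. J. Araújo, E. V. Teixeira, J. M. Urbano, *A proof of the $C^{p'}$-regularity conjecture in the plane*, Adv. Math. 316 (2017), 541–553.

[3] A. Björn, J. Björn, U. Gianazza, M. Parviainen, *Boundary regularity for degenerate and singular parabolic equations*, arXiv:1310.6845.

[4] V. Bögelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, *Schauder estimates for parabolic $p$-Laplace systems*, arXiv:2507.15722.

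[5] H. Brezis, *New results concerning monotone operators and nonlinear semigroups*, RIMS Kôkyûroku 258 (1975).

[6] E. DiBenedetto, *Degenerate parabolic equations*, Springer, New York, 1993.

[7] E. DiBenedetto, A. Friedman, *Hölder estimates for nonlinear degenerate parabolic systems*, J. Reine Angew. Math. 357 (1985), 1–22.

[8] X. Hao, Y. Li, Z. Zhao, *Local behavior of solutions to inhomogeneous singular parabolic $p$-Laplace equations*, arXiv:2609.18815.

[9] T. Iwaniec, J. J. Manfredi, *Regularity of $p$-harmonic functions on the plane*, Rev. Mat. Iberoamericana 5 (1989), 1–19.

[10] T. Kuusi, G. Mingione, *Riesz potentials and nonlinear parabolic equations*, Arch. Ration. Mech. Anal. 212 (2014).

[11] S.-C. Lee, T. Lee, *The $C^{p'}$-regularity conjecture near $p=2$*, arXiv:2609.09966.

[12] S.-C. Lee, Y. Lian, H. Yun, K. Zhang, *Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity*, arXiv:2503.04384.

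[13] S.-C. Lee, H. Yun, *Time derivative estimates for normalized parabolic $p$-Laplace equations*, arXiv:2609.15501.

[14] D. Ma, P. Wang, H. Zhu, *The $C^{p'}$-regularity conjecture at large exponents*, arXiv:2612.05326.

[15] J. J. Manfredi, A. Sobral, E. V. Teixeira, J. M. Urbano, *Higher-order estimates for $p$-harmonic functions in the plane*, arXiv:2611.24842.

[16] S. Schwarzacher, *Hölder–Zygmund estimates for degenerate parabolic systems*, arXiv:1307.5293.

[17] E. V. Teixeira, *Regularity for quasilinear equations on degenerate singular sets*, Math. Ann. 358 (2014), 241–256.

[18] E. V. Teixeira, J. M. Urbano, *A geometric tangential approach to sharp regularity for degenerate evolution equations*, Anal. PDE 7 (2014), 733–744.

[19] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
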